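\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}

\begin{document}

\title{Height Correlations in the Abelian Sandpile Model\\
on Husimi Lattices and on Arbitrary Graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stationary Abelian sandpile is considered on an arbitrary graph. The
correlation between the heights on two sets of sites is bounded, in total
variation, by the probabilities that a random walk goes from one set to the
other and comes back. This gives exponential mixing on every nonamenable graph
of bounded degree, explicit power laws on $\mathbb Z^d$, $d\ge3$, and tail
triviality on every transient graph. The two-point function of sites in
different plaquettes is found in closed form on all Husimi lattices, where it
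attains the bound up to a constant factor.
\end{abstract}

\section{Introduction.}

Sandpiles were proposed by Bak, Tang and Wiesenfeld~\cite{BTW} as models of
Self-Organized Criticality (SOC). For the Abelian sandpile model (ASM), Dhar
described the SOC state by a burning test~\cite{Dhar}, and Majumdar and Dhar
mapped it onto spanning trees~\cite{MD92}. The map is not local, and this makes
the correlations of heights hard to estimate.

Exact two-point functions are known on some tree-like lattices. Dhar and
Majumdar solved the Bethe lattice by a transfer matrix~\cite{DM}. Papoyan and
Shcherbakov found the height probabilities on Husimi lattices of
triangles~\cite{PS3}, and both the one- and the two-point functions on the
Husimi lattice of squares~\cite{PS}, where the correlations decay exponentially.
Random binary trees were treated in~\cite{RRS}. All these calculations need
sites whose removal disconnects the lattice.

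Without such sites less is known. The minimal height is described by
determinants, and its correlations on $\mathbb Z^d$ decay as the distance to the
power $-2d$~\cite{MD91}. For the other heights there are results on the square
lattice~\cite{P,JPR,PGPR} and recent simulations of planar lattices~\cite{Liu}.
For general local events, J\'arai and Redig proved tail triviality on
$\mathbb Z^d$, $d\ge3$, without a rate~\cite{JR}, Gamlin and J\'arai bounded the
finite-size errors by a power of the size~\cite{GJ}, and exponential decay was
proved in the presence of bulk dissipation~\cite{JRS}.

Here we show that the decay found in~\cite{PS} is a case of a law valid on all
graphs. Let $h(x,y)$ be the probability that a random walk from $x$ visits $y$
before it is lost in the sink or at infinity. The rate of~\cite{PS} turns out to
be that of $h(x,y)h(y,x)$. We prove that on \emph{every} finite or transient
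graph, for any number of distinct sites,
\begin{equation}\label{intro}
\Bigl\|\,{\rm Law}(z_{x_1},\dots,z_{x_n})-\bigotimes_{i}{\rm Law}(z_{x_i})\Bigr\|
\le 3\sum_{i<j}h(x_i,x_j)\,h(x_j,x_i),
\end{equation}
where $z_x$ is the height at $x$ and the norm is total variation. We also prove
a bound of the same order for two arbitrary sets of sites, one of which may be
infinite. As far as we know, no estimate of this generality was available. The
main step is a correlation inequality for the trees of a rooted forest.

The model is defined in section~{\bf 2}. Section~{\bf 3} contains the relations
for forests, and section~{\bf 4} expresses joint height probabilities through
them. In section~{\bf 5} we prove~(\ref{intro}), and in section~{\bf 6} the
bound for two sets. In section~{\bf 7} we solve the Husimi lattices and see that
the order of the bounds cannot be improved. Section~{\bf 8} compares the results
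with earlier ones.

\section{Lattice and Model.}

Let $G$ be a finite connected graph with a sink $s$ and a set $V$ of other
vertices, called sites. Multiple edges are permitted, but no edge joins a vertex
to itself. Write $\deg(x,W)$ for the number of edges from $x$ to a set $W$. A
stable configuration has heights $1\le z_x\le\deg(x)$. Grains are added at random
sites, and a site with $z_x>\deg(x)$ sends one grain along each of its edges.

A stable configuration is \emph{allowed} if there is no nonempty $K\subset V$
with $z_x\le\deg(x,K)$ for all $x\in K$. The SOC state $\nu$ is the uniform
measure on allowed configurations~\cite{Dhar}. In the burning test the sink burns
first, and a site can burn when its height exceeds the number of its edges to
unburnt sites. A configuration is allowed if and only if all sites burn, the
order being irrelevant. The number of allowed configurations is the number
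$\tau(G)$ of spanning trees~\cite{Dhar,MD92}.

To \emph{ground} a set $S\subset V$ is to merge it with the sink. A superscript
$S$, as in $\nu^S$, refers to the grounded graph. A \emph{pattern} on $A$ is a
choice of stable heights on $A$, and $\nu_A$ is the law of the pattern. For
disjoint sets $A,B$ we measure the correlation by
\begin{equation}
\beta(A,B)=\|\nu_{A\cup B}-\nu_A\otimes\nu_B\|
=\sum_{a,b}\bigl[\nu(a,b)-\nu(a)\nu(b)\bigr]_+\,,
\end{equation}
where $a$ and $b$ run over the patterns on $A$ and $B$. This number bounds the
covariance of any event on $A$ with any event on $B$.

The random walk is the simple one, stopped at $s$. If $\Delta$ is the toppling
matrix (the Laplacian on $V$) and $g=\Delta^{-1}$, then $h(v,x)=g(v,x)/g(x,x)$.
For $x\notin B$ define the \emph{round-trip probability}
\begin{equation}\label{q}
q_B(v,x)={\rm Prob}\{\mbox{the walk from $v$ visits $B$ and afterwards $x$}\}.
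\end{equation}
It is at most $\sum_{y\in B}h(v,y)h(y,x)$, with equality when $B$ is one site.

An infinite graph is assumed connected, locally finite and transient. It is
approximated by grounding the complements of finite sets $V_n\uparrow V$.

The Husimi lattice $H(k,\ell)$, $k\ge2$, $\ell\ge3$, consists of plaquettes with
$\ell$ sides. Each site belongs to $k$ of them, and there are no other cycles. It
is a Cayley graph of the free product of $k$ cyclic groups of order $\ell$, hence
nonamenable and transient. The lattice of~\cite{PS} is $H(2,4)$.

\section{Forest Relations.}

Let $R\subset V$. An \emph{$R$-forest} assigns to each site outside $R$ an
outgoing edge (an arrow) so that no directed cycle is formed. The arrows then
lead every site to a root in $R\cup\{s\}$. Let $T_x$ be the set of vertices led
to the root $x$, including $x$, and put $T_K=\bigcup_{x\in K}T_x$. The number of
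$R$-forests is $Z(R)=\det\Delta_{V\setminus R}$, and $\bP^R$ is the uniform
measure on them.

We use two standard facts~\cite{W,LP}. If the arrows on a set $S$ are prescribed
and lead within $S$ to the roots, the remaining arrows have law $\bP^{R\cup S}$.
Also, $\bP^R(v\in T_x)$ is the probability that the walk from $v$ first meets
$R\cup\{s\}$ at $x$.

\medskip\noindent{\bf Closed walks.}
Give a closed walk of $n$ steps in $V$, with a marked starting point, its
probability divided by $n$ as a weight~\cite[Ch.~9]{LL}. Let $m^C(S)$ be the
weight of the closed walks that avoid $C$ and meet $S$. Let $m^C(S,B)$ be the
weight of those that also meet $B$. We omit $C$ when it is empty. The expansion
$-\log\det(1-M)=\sum_n{\rm tr}\,M^n/n$, applied to the transition matrix, gives
for disjoint $C,S,B$
\begin{equation}\label{loop}
\frac{Z(C\cup S)}{Z(C)}=\frac{e^{m^C(S)}}{\prod_{x\in S}\deg(x)}\,,\qquad
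\frac{Z(C\cup S\cup B)\,Z(C)}{Z(C\cup S)\,Z(C\cup B)}=e^{-m^C(S,B)}.
\end{equation}
In particular, the first ratio decreases when $C$ grows.

By Cramer's rule $Z(B\cup x)/Z(B)=g^B(x,x)$, and by the Markov property
$g(x,x)-g^B(x,x)=q_B(x,x)g(x,x)$. Therefore
\begin{equation}\label{one}
1-e^{-m(x,B)}=q_B(x,x).
\end{equation}
Let $\partial A$ be the set of sites of $A$ with a neighbor in $V\setminus A$. A
closed walk meeting both $A$ and $B$ meets $\partial A$. Since $1-e^{-m}$ is
subadditive in $m$,
\begin{equation}\label{many}
1-e^{-m(A,B)}\le\sum_{x\in\partial A}q_B(x,x).
\end{equation}

\medskip\noindent{\bf Adding roots.}
For $R\subset R'$, the measures $\bP^R$ and $\bP^{R'}$ can be coupled so that
\begin{equation}\label{mono}
T'_x\subset T_x\qquad\mbox{for all }x\in R\cup\{s\},
\end{equation}
where the prime refers to the $R'$-forest. Such monotonicity is well known (see,
e.g., \cite[Sec.~2.3]{BR}); we recall a proof. Place an infinite stack of
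independent uniform arrows at each site outside $R$. By Wilson's
theorem~\cite{W}, popping the cycles formed by the top arrows, in any order,
ends in a uniform $R$-forest. Pop first the cycles that avoid $R'$. This produces
a uniform $R'$-forest. A site whose arrows now lead to $R\cup\{s\}$ can never lie
on a cycle again, which proves~(\ref{mono}).

\medskip\noindent{\bf Negative correlation.}
Let $R=A\cup B$ with $A,B$ disjoint. Let $f$ be a decreasing function of the
single set $T_A$. Let $f'$ be a function of the family $(T_y)_{y\in B}$,
decreasing in each member. Both are defined on arbitrary sets of vertices. We
claim that
\begin{equation}\label{NA}
\bE^R[ff']\le\bE^R[f]\;\bE^R[f'].
\end{equation}
The proof is an induction in the manner of Feder and Mihail~\cite{FM}, along the
edge-by-edge exploration used by Morris~\cite{Mor}. It runs over all graphs and
root sets that admit a forest, by the number of edges having an endpoint that is
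not a root.

If no edge joins $A$ to a non-root site, then $T_A=A$ and $f$ is constant.
Otherwise take such an edge $e$, with non-root endpoint $w$, and let $X$ indicate
that $e$ is the arrow of $w$. Given $X=1$, we have a uniform $(R\cup w)$-forest,
with $A\cup w$ in the role of $A$. Given $X=0$, if this is possible, we have a
uniform $R$-forest of $G-e$. By induction, both conditional covariances of $f$
and $f'$ are nonpositive.

By~(\ref{mono}), making $w$ a root shrinks $T_s$ and each $T_y$, $y\in B$. Hence
it enlarges the complement of their union, which is the argument of $f$. Thus
\[
\bE^R[f\mid X=1]\le\bE^R[f],\qquad \bE^R[f'\mid X=1]\ge\bE^R[f'].
\]
As $X$ takes only two values, the covariance of $\bE^R[f\mid X]$ and
$\bE^R[f'\mid X]$ is nonpositive too. Adding the two contributions
gives~(\ref{NA}).

\section{Distribution of Height Probabilities.}

Consider a pattern $b$ on $B$ and a forest whose roots include $B$. Call them
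\emph{compatible} if there is no nonempty $K\subset B$ with
\[
b_y\le\deg(y,T_K)\qquad\mbox{for all }y\in K.
\]
Denote this event by $[b]$. Its indicator decreases in each $T_y$, $y\in B$. For
a pattern $(a,b)$ on $A\cup B$ we have $[a,b]\subset[a]\cap[b]$.

We count the allowed configurations equal to $b$ on $B$ by burning in stages. The
device goes back to Priezzhev~\cite{P} for one site; see~\cite{JW,GJ} for other
versions. Order $B$ once and for all, and put $n=|B|$. At stage $0$, burn $y_0=s$
and then all the sites outside $B$ that can be burnt. At stage $i\ge1$, burn the
first site $y_i$ of $B$ that is able to burn, and then all the sites outside $B$
that can be burnt.

Let $W_i$ be the set burnt at stage $i$, and let $U_i=W_i\cup\dots\cup W_n$. For
an allowed configuration the $W_i$ partition $V\cup\{s\}$, we have $s\in W_0$ and
$W_0\cap B=\emptyset$, and for $i\ge1$
\begin{equation}\label{rule}
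W_i\cap B=\{y_i\},\quad
y_i\mbox{ is the first $y\in B\cap U_i$ with }b_y>\deg(y,U_i).
\end{equation}
Call any ordered partition with these properties a \emph{record}.

A configuration equal to $b$ on $B$ produces a given record if and only if, for
each $i$, the numbers
\begin{equation}\label{shift}
z_x-\deg(x,U_{i+1}),\qquad x\in W_i\setminus\{y_i\},
\end{equation}
form an allowed configuration on the induced graph $G[W_i]$ with sink $y_i$.

Indeed, suppose that it produces the record. The numbers~(\ref{shift}) are at
most $\deg(x,W_i)$, because $x$ could not burn at the end of stage $i-1$ (for
$i=0$, by stability). They are positive and pass the burning test, because $W_i$
burns while $U_{i+1}$ is unburnt. Conversely, assume the condition and proceed by
induction on $i$. At stage $i$ the rule selects $y_i$, and all of $W_i$ burns. No
site $x\in W_j\setminus B$ with $j>i$ can be the first of $U_{i+1}$ to burn,
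since $z_x\le\deg(x,U_j)\le\deg(x,U_{i+1})$.

Each record is therefore produced by $\prod_i\tau(G[W_i])$ configurations. This
is also the number of $B$-forests with $T_{y_i}=W_i$ for all $i$.

Now take any $B$-forest, put $W_0=T_s$, and try to order its other trees by the
rule~(\ref{rule}). If the rule stops early, the remaining roots form a set $K$
that violates compatibility. If it does not stop, the earliest root $y$ of any
$K$ satisfies $b_y>\deg(y,T_K)$. So the compatible forests are exactly those
whose trees form a record, and this record is unique.

Summing over records, we find that the allowed configurations with pattern $b$
are as many as the $B$-forests compatible with $b$. Applied to the graph with a
set $S\subset V\setminus B$ grounded, this reads
\begin{equation}\label{marg}
\nu^S(b)=\frac{Z(S\cup B)}{Z(S)}\;\bP^{S\cup B}([b]).
\end{equation}

We shall also need the number of patterns compatible with a fixed $B$-forest.
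Form a directed graph on $B\cup\{s\}$ with an edge $y\to y'$ for each edge of $G$
from $y\in B$ to $T_{y'}$, $y'\ne y$. Then $b$ is compatible exactly when
$c_y=\deg(y)-b_y$ is a parking function of this graph. This means that $c\ge0$
and that each nonempty $K\subset B$ contains a $y$ with more than $c_y$ edges
leaving $K$. The number of parking functions of a directed graph equals the
number of its spanning trees directed to $s$~\cite[Theorem~2.1]{PoSh}. Hence
\begin{equation}\label{compl}
\#\{b\mbox{ compatible}\}=
\#\{\mbox{choices of arrows on $B$ giving a spanning tree}\}.
\end{equation}

Next, define
\begin{equation}\label{u}
u_S(b)=\frac{Z(B)}{Z(\emptyset)}\,\bP^{S\cup B}([b])=e^{m(S,B)}\,\nu^S(b),
\end{equation}
where the second equality follows from~(\ref{loop}) and~(\ref{marg}). We have
$u_\emptyset(b)=\nu(b)$, and $u_S(b)$ increases with $S$ by~(\ref{mono}). Thus
\begin{equation}\label{ground}
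\nu(b)\le e^{m(S,B)}\nu^S(b),\qquad \|\nu_B-\nu_B^S\|\le1-e^{-m(S,B)}.
\end{equation}

This also defines $\nu$ on an infinite transient graph (for one-ended spanning
forests see~\cite{JW}). By~(\ref{many}) and~(\ref{ground}), the laws of the
pattern on a finite set $A$, in $V_n$ and in any larger volume, differ by at most
$\sum_{x\in A}q_{V\setminus V_n}(x,x)$. This tends to zero, because the walk
visits $x$ only finitely often.

Round-trip probabilities in finite volume are at most those of the infinite
graph, so the bounds below pass to the limit. They extend to infinite $B$, since
$\beta(A,B)$ is then the supremum over finite subsets of $B$. It suffices,
therefore, to prove them for finite $G$.

\section{Two-Point Correlation Function.}

Let $A=\{x\}$ be one site, let $B$ be any set not containing it, and put
$R=B\cup x$ and $\rho=q_B(x,x)$. The event $[a]=\{a>\deg(x,T_x)\}$ is decreasing
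in $T_x$. So~(\ref{marg}) and~(\ref{NA}) give
\[
\nu(a,b)\le\frac{Z(R)}{Z(\emptyset)}\,\bP^R([a])\,\bP^R([b])
=\frac{Z(B)Z(x)}{Z(\emptyset)Z(R)}\,\nu^B(a)\,\nu^x(b).
\]
By~(\ref{loop}) and~(\ref{one}), the last prefactor is $1/(1-\rho)$.
Consequently,
\[
\nu^B(a)\nu^x(b)=(1-\rho)\,\nu(a,b)+\rho\,\epsilon(a,b)
\]
for some probability distribution $\epsilon$. On the other hand,~(\ref{ground})
gives $\nu^B(a)\nu^x(b)\ge(1-\rho)^2\nu(a)\nu(b)$. Combining the two relations,
we get
\[
\nu(a)\nu(b)-\nu(a,b)\le\rho\,\nu(a)\nu(b)+\frac{\rho}{1-\rho}\,\epsilon(a,b).
\]
The positive parts of the left side sum to $\beta(x,B)$, so
$\beta(x,B)\le\rho+\rho/(1-\rho)$. This is at most $3\rho$ if $\rho\le1/2$, and
for larger $\rho$ the bound $\beta\le3\rho$ is trivial.

Finally, separate the sites $x_1,\dots,x_n$ one at a time. By the triangle
inequality, the left side of~(\ref{intro}) is at most
$\sum_i\beta(x_i,\{x_{i+1},\dots,x_n\})$. Using the estimate after~(\ref{q}), we
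obtain the first result.

\begin{theorem}\label{T1}
On every finite or transient graph, for every site $x$ and every set
$B\not\ni x$,
\begin{equation}\label{site}
\beta(x,B)\le\min\Bigl\{3\rho,\ \rho+\frac{\rho}{1-\rho}\Bigr\},\qquad
\rho=q_B(x,x).
\end{equation}
In particular,~(\ref{intro}) holds, and $\beta(x,y)\le3h(x,y)h(y,x)$.
\end{theorem}

For small $\rho$ the bound is $2\rho+O(\rho^2)$, and the constant $2$ is the best
possible. To see this, join two sites by an edge and join each of them to the
sink by $c-1$ edges. Only the pattern $(1,1)$ is forbidden, so that $\rho=1/c^2$
and $\beta=2/(c+1)^2$.

\section{Correlations between Sets of Sites.}

When $A$ has several sites, the event $[a]$ depends on how $T_A$ is divided among
the roots, and~(\ref{NA}) does not apply to it. We first reveal this division
near $A$, and then estimate the cost of doing so.

Put $R=A\cup B$, and let $N$ be the set of sites outside $R$ adjacent to $A$. In
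an $R$-forest, each $v\in N\cap T_A$ has a path $\gamma_v$ to a root in
$\partial A$. Let $\mathbf t$ be the union of these paths. For a possible value
$t$ of $\mathbf t$, let $S_t$ consist of $A$ and the sites of $t$, and put
$m_t=m(S_t,B)$. The event $[a]$ is determined by $\mathbf t$.

The event $\{\mathbf t=t\}$ says that the arrows of $t$ are present and that no
site of $N\setminus S_t$ lies in $T_A$. Given these arrows, the forest has law
$\bP^{S_t\cup B}$, and the second condition becomes a decreasing event for the
single set $T_{S_t}$. Therefore~(\ref{NA}), with $S_t$ in the role of $A$, yields
\begin{equation}\label{cond}
\bP^R([b]\mid\mathbf t=t)\le\bP^{S_t\cup B}([b]).
\end{equation}

Let us introduce
\[
\mu(t,a,b)=\frac{Z(R)}{Z(\emptyset)}\,\bP^R(\mathbf t=t,\,[a,b]),\qquad
\pi(t,a)=\frac{Z(R)}{Z(B)}\,\bP^R(\mathbf t=t,\,[a]).
\]
By~(\ref{marg}), their sums over $t$ are $\nu(a,b)$ and $\nu^B(a)$. Write
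$\mu(t)$ and $\pi(t)$ for their sums over patterns. From~(\ref{cond})
and~(\ref{u}),
\[
\mu(t,a,b)\le\pi(t,a)\,u_{S_t}(b).
\]
We know that $u_{S_t}(b)\ge\nu(b)$ and $\sum_bu_{S_t}(b)=e^{m_t}$. Hence
\begin{align*}
\sum_{a,b}\bigl[\mu(t,a,b)-\pi(t,a)\nu(b)\bigr]_+
&\le\min\bigl\{\mu(t),\ \pi(t)(e^{m_t}-1)\bigr\}\\
&\le\bigl(\mu(t)+\pi(t)\bigr)(1-e^{-m_t}).
\end{align*}
In the last step the minimum was replaced by the average with weights
$1-e^{-m_t}$ and $e^{-m_t}$. Sum over $t$, and use~(\ref{ground}) to replace
$\nu^B_A$ by $\nu_A$. This gives
\begin{equation}\label{mid}
\beta(A,B)\le1-e^{-m(A,B)}+\sum_t\bigl(\mu(t)+\pi(t)\bigr)(1-e^{-m_t}).
\end{equation}

For a path $\gamma$ ending at $x$, let $\gamma^\circ$ be the set of its sites
other than $x$. A closed walk that meets $S_t$ either meets $A$, or avoids $A$
and meets one of the paths of $t$. Writing $x(v)$ for the end of $\gamma_v$, we
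therefore have
\begin{equation}\label{split}
1-e^{-m_t}\le1-e^{-m(A,B)}+\sum_{v\in N\cap S_t}
\Bigl(1-e^{-m^{x(v)}(\gamma_v^\circ,B)}\Bigr).
\end{equation}

It remains to average the last sum. By~(\ref{compl}), $\mu(t)$ is the law of
$\mathbf t$ in a uniform spanning tree whose arrows on $R$ have been erased.
Likewise, $\pi(t)$ is its law in a uniform $B$-forest whose arrows on $A$ have
been erased.

Fix a self-avoiding path $\gamma$ from $v$ to $x$ that avoids $B$. In either
model, condition on the path that leads from $x$ to its root, as in the
domination arguments of~\cite{LMS,H}. If this path meets $\gamma^\circ$, then
$\gamma$ cannot be present. Otherwise $\gamma$ is present with probability
$Z(C\cup\gamma^\circ)/Z(C)$, where $C$ consists of the sites of the conditioned
path, together with $B$ in the second model. Since $x\in C$, the monotonicity
in~(\ref{loop}) shows that under both $\mu$ and $\pi$
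\[
{\rm Prob}(\gamma_v=\gamma)\le\frac{Z(x\cup\gamma^\circ)}{Z(x)}\,.
\]

Now sum over all such paths from $v$ to $x$. The second identity
in~(\ref{loop}) gives
\begin{align*}
\sum_\gamma\frac{Z(x\cup\gamma^\circ)}{Z(x)}\Bigl(1-e^{-m^x(\gamma^\circ,B)}\Bigr)
&=\sum_\gamma\frac{Z(x\cup\gamma^\circ)}{Z(x)}
 -\sum_\gamma\frac{Z(x\cup B\cup\gamma^\circ)}{Z(x\cup B)}\\
&\le\bP^{x}(v\in T_x)-\bP^{x\cup B}(v\in T_x).
\end{align*}
The last difference is the probability that the walk from $v$ reaches $x$, but
only after visiting $B$. It is at most $q_B(v,x)$. Inserting this
into~(\ref{split}) and~(\ref{mid}), and using~(\ref{many}), we arrive at the main
result.

\begin{theorem}\label{T2}
On every finite or transient graph, for a finite set $A$ and any set $B$ disjoint
from it,
\begin{equation}\label{sets}
\beta(A,B)\le3\sum_{x\in\partial A}q_B(x,x)
+2\sum_{x\in\partial A}\,\sum_{v\in N}q_B(v,x),
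\end{equation}
where $N$ is the set of sites outside $A\cup B$ adjacent to $A$.
\end{theorem}

Let $n$ be the distance between $A$ and $B$. Three consequences follow at once.

\medskip
{\bf i.} Suppose that the degrees are at most $D$ and that the walk has spectral
radius $\lambda<1$, that is, the graph is nonamenable. Each round trip
in~(\ref{sets}) takes at least $2n-1$ steps, and the $j$-step transition
probabilities are at most $\sqrt D\,\lambda^j$. Hence, for any $B$,
\begin{equation}\label{nonam}
\beta(A,B)\le\frac{5D^{3/2}}{1-\lambda}\,|A|^2\,\lambda^{2n-1}.
\end{equation}
This covers the Husimi lattices, and also the regular tilings of the hyperbolic
plane, which no finite set of sites splits into two infinite parts.

{\bf ii.} On $\mathbb Z^d$, $d\ge3$, we have $h(x,y)\le C|x-y|^{2-d}$~\cite{LL}.
Applying this to the return leg alone, or to both legs, we get
\begin{equation}\label{Zd}
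\beta(A,B)\le C_d\,|A|^2\min\bigl\{n^{2-d},\ |B|\,n^{4-2d}\bigr\}.
\end{equation}

{\bf iii.} On any transient graph, the right side of~(\ref{sets}) tends to zero
as $B$ runs through the complements of an exhausting sequence. So a tail event is
independent of every local event, and $\nu$ is tail trivial.

\section{Husimi Lattices.}

Return for a moment to a finite graph. Suppose that a site $w$ splits
$V\setminus\{w\}$ into parts $V_1\supset A$ and $V_2\supset B$ with no edges
between them. Burn as much as possible while keeping $w$ unburnt. Let $K_i$ be
the number of edges from $w$ to burnt sites of $V_i$, and let $K_0=\deg(w,s)$.

A configuration is allowed exactly when it is allowed with $w$ grounded and
$z_w>\deg(w)-K_0-K_1-K_2$. So the law of the heights off $w$ has density
$g(w,w)(K_0+K_1+K_2)$ with respect to $\nu^w$. Under $\nu^w$ the two parts are
independent. For $f=1_a-\nu^w(a)$ and $f'=1_b-\nu^w(b)$, it follows that
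\begin{equation}\label{resp}
\nu(ff')=0,\qquad \nu(f)=g(w,w)\,\nu^w(fK_1).
\end{equation}
The first equality gives
\begin{equation}\label{cut}
\nu(a,b)-\nu(a)\nu(b)=-\bigl(\nu(a)-\nu^w(a)\bigr)\bigl(\nu(b)-\nu^w(b)\bigr).
\end{equation}
Grounding a site $w'\in V_2$ leaves $\nu^w(fK_1)$ unchanged and multiplies
$g(w,w)$ by $1-h(w,w')h(w',w)$. The second equality in~(\ref{resp}) then gives
\begin{equation}\label{prop}
\nu(a)-\nu^{w'}(a)=h(w,w')\,h(w',w)\,\bigl(\nu(a)-\nu^w(a)\bigr).
\end{equation}
These identities take the place of the transfer matrix of~\cite{DM,PS}, and they
hold for arbitrary patterns.

Consider now a plaquette $x=v_0,v_1,\dots,v_{\ell-1}$ of $H(k,\ell)$. The arrow
of $v_j$ either stays on the plaquette or leads to the sink through the $k-1$
other branches at $v_j$. By Kirchhoff's formula, summing over those branches
gives the second choice a relative weight equal to their effective conductance.
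In the thermodynamic limit this tends to a number $\kappa>0$. Each $v_j$ thus
behaves as if joined to the sink by an edge of weight $\kappa$.

Define
\[
D_0=0,\qquad D_1=1,\qquad D_{j+1}=(2+\kappa)D_j-D_{j-1}.
\]
Then $D_j$ is the total weight of the forests on a chain of $j-1$ sites with
roots beyond both ends. Solving the equation for the potential on the plaquette,
we get
\begin{equation}
h_j\equiv h(v_j,x)=h(x,v_j)=\frac{D_j+D_{\ell-j}}{D_\ell}\,.
\end{equation}
One branch has conductance $\kappa\sum_{j=1}^{\ell-1}h_j$, so that
\begin{equation}\label{kappa}
(k-1)\sum_{j=1}^{\ell-1}h_j=1.
\end{equation}
Each $h_j$ decreases strictly with $\kappa$, so this equation determines
$\kappa$.

Let $J=\deg(x,T_x)$. By~(\ref{marg}), the probability of height $i$ at $x$ is
proportional to $\bP^x(J<i)$. If $J$ has generating function $\Psi(u)$, this
probability equals
\begin{equation}
L_i(\Psi)=\frac{\mbox{sum of the coefficients of $u^0,\dots,u^{i-1}$ in $\Psi$}}
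{2k-\Psi'(1)}\,.
\end{equation}

The $k$ branches at $x$ contribute independently to $J$. In one plaquette, each
neighbor of $x$ lies in $T_x$ with probability $h_1$. Both lie in $T_x$ if both
point to $x$ (weight $D_{\ell-2}$), or if one of them is led around the whole
plaquette (weight $2$). One branch therefore has generating function
\begin{equation}
\Phi(u)=1+2h_1(u-1)+\frac{D_{\ell-2}+2}{D_\ell}\,(u-1)^2.
\end{equation}
If $v_j$ is grounded, the two arcs from $x$ to $v_j$ are independent, and $\Phi$
is replaced by
\begin{equation}
\Phi_j(u)=\Bigl(1+\frac{D_{j-1}}{D_j}(u-1)\Bigr)
\Bigl(1+\frac{D_{\ell-j-1}}{D_{\ell-j}}(u-1)\Bigr).
\end{equation}
The height probabilities, and their responses to grounding $v_j$, are thus
\begin{equation}\label{Pr}
P(i)=L_i(\Phi^k),\qquad r_j(i)=L_i(\Phi^k)-L_i(\Phi^{k-1}\Phi_j).
\end{equation}

The response of the height $1$ never vanishes. By~(\ref{marg}), the
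configurations with $z_x=1$ are counted by $\tau(G-x)$. Hence
$\nu^{v_j}(z_x=1)/\nu(z_x=1)$ is the effective resistance from $v_j$ to the sink
with $x$ deleted, divided by the same resistance with $x$ present. In the limit
these are resistances of a single plaquette with a conductance $\kappa$ at each
site. Part of the current from $v_j$ passes through $x$, so the ratio exceeds
$1$, and $r_j(1)<0$.

Two sites $x,y$ that share no plaquette are joined by a unique chain of $n\ge2$
distinct plaquettes, meeting at sites $w_1,\dots,w_{n-1}$. Put $w_0=x$ and
$w_n=y$, and let $w_{p-1}$ and $w_p$ be $j_p$ steps apart along their plaquette.
Apply~(\ref{cut}) at $w_1$. If $n>2$, use~(\ref{prop}) to move the grounded site
in the factor of $y$ from $w_1$ to $w_{n-1}$. Since hitting probabilities
multiply along the chain, we obtain the following.

\begin{theorem}\label{T3}
On $H(k,\ell)$, for sites $x,y$ that share no plaquette,
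\begin{equation}\label{exact}
\nu(z_x=i,\,z_y=i')=P(i)P(i')-r_{j_1}(i)\,r_{j_n}(i')\prod_{p=2}^{n-1}h_{j_p}^2\,,
\end{equation}
with $P$ and $r_j$ given by~(\ref{Pr}). Since $r_j(1)\ne0$, there is a constant
$c=c(k,\ell)>0$ such that
\[
c\,h(x,y)h(y,x)\le\beta(x,y)\le3\,h(x,y)h(y,x).
\]
\end{theorem}

For the lattice of squares $H(2,4)$, equation~(\ref{kappa}) gives
$\kappa=\sqrt5-1$. With $\varphi=(1+\sqrt5)/2$, we have
$h_1=h_3=\varphi^{-2}$, $h_2=\varphi^{-3}$ and $r_3=r_1$. The values
of~(\ref{Pr}) are:

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $i=1$ & $i=2$ & $i=3$ & $i=4$\\ \hline
$16P(i)$   & $5\sqrt5-10$   & $10-3\sqrt5$   & $12-3\sqrt5$  & $4+\sqrt5$\\
$16r_1(i)$ & $60-27\sqrt5$  & $15\sqrt5-34$  & $9\sqrt5-20$  & $3\sqrt5-6$\\
$16r_2(i)$ & $190-85\sqrt5$ & $67\sqrt5-150$ & $17\sqrt5-38$ & $\sqrt5-2$\\ \hline
\end{tabular}
\end{center}

The first row agrees with~\cite{PS}. That paper treats the chains with all
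$j_p=1$. Its eigenvalues are $\lambda_2=\varphi^2$ and $\lambda_3=\varphi^6$, so
its decay rate is indeed $h_1^2$. In its notation,~(\ref{exact}) gives the
amplitudes
\[
p_{ii'}=-\varphi^4\,r_1(i)\,r_1(i').
\]
The amplitudes printed in~\cite{PS} appear to lack a normalizing factor. For
example, the printed $p_{11}$ equals $-35820-16020\sqrt5$, which would make a
probability negative, while the printed ratio $p_{13}/p_{11}=-1/3$ agrees with
ours.

\section{Conclusion.}

We have bounded the correlations of arbitrary height patterns in the SOC state by
round-trip probabilities of a random walk, with absolute constants and on any
finite or transient graph. The exact solution of the Husimi lattices shows that
the order of the bound is attained. The table sets the results beside the earlier
ones known to us; $n$ is the distance.

\begin{center}
\begin{tabular}{|p{3cm}|p{4.6cm}|p{4.8cm}|}\hline
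graph & earlier & here\\ \hline
Husimi & two heights on $H(2,4)$, along sides~\cite{PS}
 & all $H(k,\ell)$ and all directions, eq.~(\ref{exact})\\ \hline
nonamenable, bounded degree & particular tree-like graphs~\cite{DM,PS,RRS}
 & exponential mixing of all patterns, eq.~(\ref{nonam})\\ \hline
$\mathbb Z^d$, $d\ge3$ & $n^{-2d}$ for height $1$~\cite{MD91}; tail
 triviality~\cite{JR}
 & $O(n^{4-2d})$ for all local events; $O(n^{2-d})$ for any $B$\\ \hline
any finite or transient graph & determinants for minimal
 patterns~\cite{MD91,JW} & Theorems~\ref{T1} and~\ref{T2}\\ \hline
\end{tabular}
\end{center}

The method has limits. It gives no decay on infinite recurrent graphs such as the
square lattice, where every round trip is completed. Special observables, such as
the height $1$ on $\mathbb Z^d$, decorrelate faster than the general bound.
Finally, the double sum in~(\ref{sets}) is the cost of revealing $\mathbf t$. An
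extension of~(\ref{NA}) in which both functions depend on the individual trees
would remove it and give~(\ref{site}) for all $A$, with $\rho=1-e^{-m(A,B)}$. We
have not proved such an extension here.

\end{document}
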